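\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\newcommand{\one}{{\bf 1}}
\newcommand{\cof}{\mathop{\rm cof}}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}

\begin{center}
{\bf \Large Radiating solutions and a nonlinear zeroth copy\\[1mm]
for the biadjoint scalar field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cubic biadjoint scalar theory has a static, nonperturbative monopole
solution, whose relation to gauge theory has remained unclear. We show
that the SU(2) monopole can be moved along an arbitrary timelike
worldline, and give the resulting real, radiating solution in closed
form. It is the image of a non-abelian self-dual Yang-Mills field under
an explicit map. We determine when this map yields a solution, and use
it to obtain an exact interacting biadjoint field, in general complex,
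from every non-developable surface in twistor space.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\it double copy}~\cite{BCJ1,BCJ2} builds gravity amplitudes from
those of gauge theory. The opposite step, or {\it zeroth copy}, leads to
a scalar theory with two colour indices, which also appears in the CHY
formalism~\cite{CHY}. Both steps have counterparts for exact classical
solutions~\cite{MOW}, including the field of an accelerating
charge~\cite{Luna}. In those examples the scalar obeys the free wave
equation, so that its interaction plays no role.

The scalar theory in question is the {\it biadjoint theory}, with
Lagrangian
\begin{equation}
{\cal L}=\frac12\partial^\mu\Phi^{aa'}\partial_\mu\Phi^{aa'}
+\frac{y}{3}f^{abc}\tilde f^{a'b'c'}\Phi^{aa'}\Phi^{bb'}\Phi^{cc'}
\label{Lag}
\end{equation}
and field equation
\begin{equation}
\partial^2\Phi^{aa'}-yf^{abc}\tilde f^{a'b'c'}\Phi^{bb'}\Phi^{cc'}=0.
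\label{EOM}
\end{equation}
Here $f^{abc}$ and $\tilde f^{a'b'c'}$ are the structure constants of two
compact Lie algebras, and the metric has signature $(+,-,-,-)$. The
study of interacting solutions was begun by White~\cite{White}. For
equal algebras, with $f^{abc}f^{a'bc}=T_A\delta^{aa'}$, he found the
static monopole
\begin{equation}
\Phi^{aa'}=-\frac{2\delta^{aa'}}{y\,T_A\,r^2},
\label{static}
\end{equation}
together with a further one-parameter family for SU(2). He also asked
whether such solutions are zeroth copies of gauge fields, suggesting the
Wu-Yang monopole~\cite{WuYang} as a candidate.

Later work has added screened monopoles~\cite{DeSmet},
wires~\cite{wires}, Euclidean solutions~\cite{AWW}, nonlinear plane
waves~\cite{waves} and, numerically, non-topological
solitons~\cite{Qballs}. Each of these comes from reducing
eq.~(\ref{EOM}) to ordinary differential equations, and depends on
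finitely many parameters. The link with gauge theory has proved harder.
Reference~\cite{shock} argued against identifying eq.~(\ref{static})
with the zeroth copy of the Wu-Yang monopole. A nonperturbative double
copy is known in two dimensions~\cite{flatland}. In four dimensions,
Armstrong-Williams~\cite{AW1,AW2} has recently related the 't~Hooft
ansatz of Yang-Mills theory to conformally flat metrics and to a
biadjoint scalar. That construction replaces the cubic interaction of
eq.~(\ref{Lag}) by a quartic one, and its scalar becomes free when the
gauge field is self-dual.

In this paper we work with the cubic theory, and obtain three results.
First, we extend the SU(2) case of eq.~(\ref{static}) to a real solution
whose singularity follows any timelike worldline,
eq.~(\ref{main}). We compute the power it radiates, and prove that it is
unique within a natural class. Secondly, we give a map from self-dual
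gauge fields to biadjoint fields, eq.~(\ref{copy}), and a necessary and
sufficient condition for its image to solve eq.~(\ref{EOM}). Thirdly, we
solve this condition in terms of an arbitrary holomorphic function of
two variables, eq.~(\ref{kerrsol}). To our knowledge, these are the
first solutions of eq.~(\ref{EOM}) that describe an accelerating
monopole, and the first exact map from non-abelian four-dimensional
gauge fields to interacting solutions of the cubic theory with finite
dimensional colour groups. We use SU(2) for most of the paper. The
solutions carry over to any two non-abelian compact algebras upon
choosing an SU(2) subalgebra of each, since the interaction term closes
on their product.

The paper is organised as follows. Section~\ref{sec:acc} constructs the
accelerating monopole, and section~\ref{sec:unique} examines its
uniqueness and the case of larger groups. Section~\ref{sec:gauge}
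describes the map from gauge theory, which we use in
section~\ref{sec:twistor} to find the more general solutions. We
conclude in section~\ref{sec:conclude}.

\section{An accelerating monopole}
\label{sec:acc}

It is convenient to treat the field as a matrix, and to define
\begin{equation}
\Psi=-y\,\Phi,\qquad
(M\circ N)^{aa'}=f^{abc}\tilde f^{a'b'c'}M^{bb'}N^{cc'},
\end{equation}
so that eq.~(\ref{EOM}) becomes
\begin{equation}
\partial^2\Psi+\Psi\circ\Psi=0.
\label{EOM2}
\end{equation}
The product $\circ$ is commutative. When both algebras are SU(2), we have
\begin{equation}
M\circ M=2\cof M,\qquad \one\circ M=(\tr M)\one-M^T,
\label{su2}
\end{equation}
where $\cof M$ is the matrix of cofactors.

Let $z^\mu(\tau)$ be a smooth timelike worldline, parametrised by proper
time. We work on the set of points $x$, off the worldline, whose past
light cone meets it. Each such point has a unique retarded time $\tau$,
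and we write
\begin{equation}
R=\dot z\cdot(x-z),\qquad k^\mu=\frac{x^\mu-z^\mu}{R},\qquad
\kappa=\ddot z\cdot k,
\label{retarded}
\end{equation}
where $z$ and its derivatives are evaluated at $\tau$. Thus $R>0$ is the
retarded distance, $k^2=0$ and $\dot z\cdot k=1$. Differentiating
$(x-z)^2=0$ and then $R$ gives
\begin{equation}
\partial_\mu\tau=k_\mu,\qquad
\partial_\mu R=\dot z_\mu+(\kappa R-1)k_\mu.
\label{grads}
\end{equation}
To label the light rays, put $k=\ell/P$, where
$\ell=(1,\boldsymbol{n}_0)$ in a fixed inertial frame and
$P=\dot z\cdot\ell$. Then $\kappa=\partial_\tau\ln P$, and substituting
$x=z+R\ell/P$ in the flat metric yields the Newman-Unti
form~\cite{NU}
\begin{equation}
ds^2=(1-2\kappa R)\,d\tau^2+2\,d\tau\,dR-R^2\,
\frac{d\boldsymbol{n}_0^2}{P^2}.
\end{equation}
In the instantaneous rest frame $k=(1,\boldsymbol{n})$, and
$d\boldsymbol{n}_0^2/P^2$ is the round metric on the unit sphere of
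directions $\boldsymbol{n}$. We denote its Laplacian by $\Delta$. Since
$\kappa$ is linear in $\boldsymbol{n}$, one has $\Delta\kappa=-2\kappa$.
In these coordinates the wave operator is
\begin{equation}
\partial^2=2\partial_\tau\partial_R+\frac2R\partial_\tau
-2\kappa\partial_R
+\frac1{R^2}\partial_R\,R^2(2\kappa R-1)\,\partial_R-\frac{\Delta}{R^2},
\end{equation}
and thus, for any $G$ that is independent of $R$,
\begin{equation}
\partial^2\frac{G}{R^j}=
\frac{2(1-j)\,(\partial_\tau G-j\kappa G)}{R^{j+1}}
-\frac{\Delta G+j(j-1)G}{R^{j+2}}.
\label{box}
\end{equation}

For $j=1$ the first term drops out. This is the natural fall-off in a
quartic theory, for which solutions around arbitrary worldlines have
recently been given by Kaptsov~\cite{Kaptsov}. The monopole instead has
$j=2$. Replacing $r$ by $R$ in eq.~(\ref{static}) therefore leaves an
uncancelled term proportional to $\kappa/R^3$. To remove it we add a
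radiation field, and make the ansatz
\begin{equation}
\Psi=\frac{E(\tau)}{R^2}+\frac{G(\tau,\boldsymbol{n})}{R},
\label{ansatz}
\end{equation}
with real matrices $E$ and $G$. By eq.~(\ref{box}), the coefficients of
$R^{-4}$, $R^{-3}$ and $R^{-2}$ in eq.~(\ref{EOM2}) vanish if and only if
\begin{align}
E\circ E&=2E,\label{eqA}\\
\Delta G-2E\circ G&=4\kappa E-2\dot E,\label{eqB}\\
G\circ G&=0.\label{eqC}
\end{align}
For SU(2), let $e^a(\tau)$ be any smooth unit vector in colour space,
and take
\begin{equation}
E=\one,\qquad G=-2\kappa\,ee^T.
\end{equation}
Equation~(\ref{eqA}) holds by eq.~(\ref{su2}), and eq.~(\ref{eqC}) holds
because $G$ has rank at most one. The left-hand side of eq.~(\ref{eqB})
is $4\kappa\,ee^T+4\kappa(\one-ee^T)=4\kappa\one$, as required. We have
therefore found the exact solution
\begin{equation}
\Phi^{aa'}=-\frac1y\left[\frac{\delta^{aa'}}{R^2}
-\frac{2\,\ddot z\cdot k}{R}\,e^a(\tau)\,e^{a'}(\tau)\right].
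\label{main}
\end{equation}
It contains five free functions of one variable, three for the worldline
and two for the colour direction. For a particle at rest it reduces to
eq.~(\ref{static}) with $T_A=2$. Both terms are of order $1/y$, and the
interaction term is nowhere zero, as
$e^T(\Psi\circ\Psi)e=2/R^4$. As in the static case, the field equation
is imposed away from the singularity.

The self-energy diverges at $R=0$, just as it does for
eq.~(\ref{static}), but the radiated power is finite. At large $R$ along
a light ray, eq.~(\ref{grads}) gives
$\partial_\mu\Psi=k_\mu{\cal N}/R+{\cal O}(R^{-2})$, where
\begin{equation}
{\cal N}=\partial_\tau G-\kappa G
=-2\left[(\dddot z\cdot k-2\kappa^2)\,ee^T
+\kappa\,(\dot ee^T+e\dot e^T)\right].
\end{equation}
The energy-momentum tensor is then
$k_\mu k_\nu\tr({\cal N}^2)/(yR)^2+{\cal O}(R^{-3})$. Let us introduce
\begin{equation}
\alpha^2=-\ddot z^2,\qquad \Gamma^\mu=\dddot z^\mu-\alpha^2\dot z^\mu,
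\label{Gamma}
\end{equation}
where $\Gamma$ is orthogonal to $\dot z$, and vanishes for uniform
acceleration. We have $\dddot z\cdot k=\alpha^2+\Gamma\cdot k$, and the
angular averages of $\kappa^2$, $\kappa^4$ and $(\Gamma\cdot k)^2$ are
$\alpha^2/3$, $\alpha^4/5$ and $|\boldsymbol{\Gamma}|^2/3$. The energy
sent to null infinity per unit proper time, in the rest frame of the
monopole, is thus
\begin{equation}
{\cal P}=\frac1{y^2}\int d\Omega\,\tr({\cal N}^2)
=\frac{16\pi}{y^2}\left[\frac7{15}\,\alpha^4
+\frac13|\boldsymbol{\Gamma}|^2+\frac23\,\alpha^2|\dot e|^2\right].
\label{Larmor}
\end{equation}
This is the biadjoint analogue of the Larmor formula, and involves no
expansion in the coupling or the acceleration.

For uniform acceleration, the retarded time can be eliminated. Take
$z=\alpha^{-1}(\sinh\alpha\tau,0,0,\cosh\alpha\tau)$ and constant $e$,
and write $s=\alpha^2x\cdot x$ and $\rho^2=x_1^2+x_2^2$. The light cone
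condition reads $2\alpha^2z\cdot x=s-1$. Using $\ddot z=\alpha^2z$ and
$(\dot z\cdot x)^2-\alpha^2(z\cdot x)^2=t^2-x_3^2$, we find
$2\kappa R=1+s$ and $4\alpha^2R^2=(1+s)^2+4\alpha^2\rho^2$. Hence
\begin{equation}
\Phi^{aa'}=-\frac{4\alpha^2}{y}\,
\frac{\delta^{aa'}-(1+s)\,e^ae^{a'}}{(1+s)^2+4\alpha^2\rho^2}.
\label{pair}
\end{equation}
A rational function that solves eq.~(\ref{EOM}) on an open set does so
wherever it is finite. Equation~(\ref{pair}) is therefore a smooth real
solution on all of Minkowski space, except for the two branches of the
hyperbola $\rho=0$, $x_3^2-t^2=\alpha^{-2}$. It describes a pair of
monopoles that approach each other and then recede.

\section{Uniqueness, and larger colour groups}
\label{sec:unique}

We now ask whether eq.~(\ref{ansatz}) contains other solutions, assuming
that $E$ is smooth and nonzero, and that $G$ is smooth on the whole
sphere. Define the linear map $LM=E\circ M$. It is symmetric with
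respect to $\langle M,N\rangle=M^{aa'}N^{aa'}$, because
$\langle M_1,M_2\circ M_3\rangle$ is totally symmetric.
Equation~(\ref{eqA}) and its derivative give $LE=2E$ and
$L\dot E=\dot E$. The general solution of eq.~(\ref{eqB}) is then
\begin{equation}
G=\dot E-\frac23\kappa E+K,\qquad \Delta K=2LK.
\label{Ggen}
\end{equation}
Thus $K$ is a sum of spherical harmonics, in which those of degree $l$
take values in the eigenspace $L=-l(l+1)/2$.

Consider first SU(2). Equation~(\ref{eqA}) states that $\cof E=E$, so
that $E^TE=(\det E)\one$. For $E\neq0$ this forces $\det E=1$, and
$E\in{\rm SO}(3)$. At any given $\tau$, we may use a constant colour
rotation to set $E=\one$, after which
$\dot E^{aa'}=\epsilon^{aa'b}\omega^b$ for some vector $\omega$. By
eq.~(\ref{su2}), $L$ has eigenvalue $2$ on the identity, $1$ on
antisymmetric matrices, and $-1$ on traceless symmetric matrices. Only
$l=1$ can occur in $K$, and so
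\begin{equation}
G=\dot E+M(\boldsymbol{n}),\qquad M=M^T,\qquad \tr M=-2\kappa,
\end{equation}
with $M$ linear in $\boldsymbol{n}$. The part of eq.~(\ref{eqC}) that is
even in $\boldsymbol{n}$ is
\begin{equation}
\cof M(\boldsymbol{n})=-\omega\omega^T.
\label{even}
\end{equation}
Suppose that $\omega\neq0$. Taking the determinant of eq.~(\ref{even})
gives $\det M=0$, and multiplying it by $M$ then gives $M\omega=0$. So
$M(\boldsymbol{n})$ is a symmetric map of the plane orthogonal to
$\omega$. If we extend $M$ linearly to all
$\boldsymbol{n}\in\mathbb{R}^3$, its determinant on this plane is
$-|\omega|^2|\boldsymbol{n}|^2$. The map
$\boldsymbol{n}\mapsto M(\boldsymbol{n})$ is thus injective, and must
cover the three-dimensional space of symmetric $2\times2$ matrices. This
is a contradiction, since the identity has positive determinant. It
follows that $\dot E=0$, and that $M(\boldsymbol{n})$ has rank at most
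one. A real symmetric matrix of rank at most one vanishes if its trace
does. Hence $M$ vanishes wherever $\kappa$ does, and linearity gives
$M=-2\kappa\,ee^T$ for a unit vector $e$. Up to a constant colour
rotation, {\it eq.~(\ref{main}) is the only solution of the form of
eq.~(\ref{ansatz})}.

Next, let the common algebra be simple and different from that of SU(2).
Take $E(\tau)$ to be any colour rotation of $2\one/T_A$, which is the
value in eq.~(\ref{static}). Undoing the rotation at a given $\tau$, we
have
\begin{equation}
L=-\frac{2}{T_A}\,{\bf T}^b\otimes{\bf T}^b,
\end{equation}
with ${\bf T}^b$ the Hermitian adjoint generators. Among the irreducible
components of the product of two adjoint representations, the quadratic
Casimir is largest on that with highest weight $2\theta$, where $\theta$
is the highest root. On this component
${\bf T}^b\otimes{\bf T}^b=|\theta|^2$. Moreover
$T_A=h^\vee|\theta|^2$, where the dual Coxeter number $h^\vee$ is at
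least $3$. All eigenvalues of $L$ are thus at least $-2/h^\vee>-1$. Only
$l=0$ can now occur in $K$, so that $LK=0$. Contracting
eq.~(\ref{eqC}) with $E$, and using the orthogonality of different
eigenspaces, gives
\begin{equation}
0=\langle G,LG\rangle=\langle\dot E,\dot E\rangle
+\frac89\kappa^2\langle E,E\rangle.
\end{equation}
Hence $\kappa=0$ in all directions, and the worldline is straight.
Within eq.~(\ref{ansatz}), {\it the monopole of eq.~(\ref{static}) can
be accelerated for SU(2), and for no other simple algebra}. Larger
groups still admit the accelerating solutions built on their SU(2)
subalgebras.

\section{A zeroth copy of self-dual gauge fields}
\label{sec:gauge}

From now on we take both algebras to be SU(2), keep $e$ constant, and
allow complex fields. Equation~(\ref{main}) then has the form
\begin{equation}
\Psi=U(\one-ee^T)+W\,ee^T,
\label{UW}
\end{equation}
a truncation that also underlies the solitons of ref.~\cite{Qballs}. By
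eq.~(\ref{su2}), the field equation reduces to
\begin{equation}
\partial^2U+2UW=0,\qquad \partial^2W+2U^2=0.
\label{UWeq}
\end{equation}
Let $\varphi$ be any nowhere vanishing solution of $\partial^2\varphi=0$,
and put
\begin{equation}
U=\varphi^2,\qquad
W=\partial^2\ln\varphi=-\partial_\mu\ln\varphi\,\partial^\mu\ln\varphi.
\label{seed}
\end{equation}
Since $\partial^2\varphi^2=2\,\partial_\mu\varphi\,\partial^\mu\varphi$,
the first of eqs.~(\ref{UWeq}) holds identically. The second becomes
\begin{equation}
\partial^2\partial^2\ln\varphi=-2\varphi^4.
\label{cond}
\end{equation}
The accelerating monopole corresponds to $\varphi=1/R$. This is harmonic
by eq.~(\ref{box}), and eq.~(\ref{grads}) gives $W=(1-2\kappa R)/R^2$, in
agreement with eq.~(\ref{main}).

A harmonic function also defines a self-dual solution of complexified
SU(2) Yang-Mills theory, through the 't~Hooft
ansatz~\cite{CF,JNR,Actor}. It is simplest to use coordinates $x_m$ with
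$x_4=it$, so that $\partial_m\partial_m=-\partial^2$. The gauge field is
\begin{equation}
A^a_m=-\frac1g\,\bar\eta^a_{mn}\sigma_n,\qquad
\sigma_n=\partial_n\ln\varphi,
\label{tHooft}
\end{equation}
where $g$ is the coupling, and the antisymmetric 't~Hooft symbols are
$\bar\eta^a_{ij}=\epsilon_{aij}$, $\bar\eta^a_{i4}=-\delta_{ai}$. We have
$W=\sigma_m\sigma_m=-\partial_m\sigma_m$, so that
\begin{equation}
S_{mn}=\partial_m\sigma_n-\sigma_m\sigma_n+\frac12W\delta_{mn}
\label{S}
\end{equation}
is symmetric and traceless. It is minus the trace-free part of
$\varphi\,\partial_m\partial_n\varphi^{-1}$. Differentiating
$W=\sigma_n\sigma_n$ twice, and using
$\partial_m\partial_m\sigma_n=-\partial_nW$, gives
\begin{equation}
\partial_m\partial_mW=2\,\partial_m\sigma_n\,\partial_m\sigma_n
-4\,\sigma_m\sigma_n\partial_m\sigma_n=2\,S_{mn}S_{mn}.
\label{boxW}
\end{equation}
Regarded as a $4\times4$ matrix, the field strength
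$F^a_{mn}=\partial_mA^a_n-\partial_nA^a_m+g\epsilon^{abc}A^b_mA^c_n$ of
eq.~(\ref{tHooft}) is $gF^a=\bar\eta^aS+S\bar\eta^a$. The standard
identities $\bar\eta^a\bar\eta^a=-3$, $\bar\eta^aS\bar\eta^a=S$ and
$\bar\eta^a_{mn}\bar\eta^b_{ml}\sigma_n\sigma_l=\delta^{ab}W$ then imply
\begin{equation}
g^2F^a_{\mu\nu}F^{a\,\mu\nu}=4S_{mn}S_{mn},\qquad
g\,\bar\eta^aF^a=-2S,\qquad
g^2A^a_\mu A^{a'\mu}=-W\delta^{aa'},
\label{ids}
\end{equation}
where Greek indices are contracted with the Minkowski metric.

Combining eqs.~(\ref{boxW}, \ref{ids}), we see that {\it the field of
eqs.~(\ref{UW}, \ref{seed}) solves the biadjoint equation if and only if
the gauge field obeys}
\begin{equation}
g^2F^a_{\mu\nu}F^{a\,\mu\nu}=4\varphi^4.
\label{condF}
\end{equation}
The gauge field does not depend on the normalisation of $\varphi$, so it
is enough that the ratio of the two sides be a nonzero constant. When
this holds, the biadjoint solution can be written in terms of the gauge
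field alone:
\begin{equation}
\Phi^{aa'}=\frac{g^2}{y}\,(e^bA^b_\mu)(e^cA^{c\,\mu})\,e^ae^{a'}
-\frac{g}{2y}\sqrt{F^b_{\mu\nu}F^{b\,\mu\nu}}\,
\big(\delta^{aa'}-e^ae^{a'}\big).
\label{copy}
\end{equation}
The two signs of the square root differ by a colour rotation. It is this
map, with $A$ in the gauge of eq.~(\ref{tHooft}), that we call a
nonlinear zeroth copy.

For the static monopole $\varphi=1/r$, and
\begin{equation}
A^a_i=-\frac{\epsilon_{iaj}x^j}{gr^2},\qquad A^a_4=\frac{x^a}{gr^2},
\qquad \Phi^{aa'}=\frac{g^2}{y}A^a_\mu A^{a'\mu}.
\end{equation}
The spatial components are those of the Wu-Yang monopole.
Reference~\cite{White} noticed that $A^a_iA^{a'}_i$ is proportional to a
member of its one-parameter family. We see that the product becomes
eq.~(\ref{static}) once the monopole is given the electric field that
makes it self-dual.

This static gauge field is an abelian dyon in disguise, but its
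accelerated versions are in general not abelian. To show this, put
$b=\kappa-1/R$ and differentiate eq.~(\ref{grads}) once more, to get
\begin{equation}
\partial_\mu\partial_\nu R=k_\mu V_\nu+V_\mu k_\nu+b\,\eta_{\mu\nu},
\qquad
V=\ddot z-b\dot z+\frac R2\big(\dddot z\cdot k-b^2\big)k.
\end{equation}
One has $k\cdot V=1/R$ and $V^2=\Gamma\cdot k$, with $\Gamma$ as in
eq.~(\ref{Gamma}). For $\varphi=1/R$ it follows that
\begin{equation}
S_{\mu\lambda}S^\lambda{}_\nu=\frac{\eta_{\mu\nu}}{4R^4}
+\frac{\Gamma\cdot k}{R^2}\,k_\mu k_\nu,
\label{Ssq}
\end{equation}
whose trace confirms eq.~(\ref{condF}) independently. If the components
of the field strength commuted at some point, we could write $F^a=c^aF$
there. By eq.~(\ref{ids}), $S$ would be the product of an anti-self-dual
and a self-dual matrix. Two such matrices commute, and each squares to a
multiple of the identity, so $S^2$ would be pure trace. The gauge field
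is therefore non-abelian wherever $\Gamma\cdot k\neq0$.

There is also a geometric form of eq.~(\ref{cond}). As reviewed in
refs.~\cite{AW1,AW2}, the metric $\varphi^2\eta_{\mu\nu}$ has vanishing
scalar curvature precisely when $\varphi$ is harmonic, and its Ricci
tensor is then ${\cal R}_{\mu\nu}=-2S_{\mu\nu}$. Our two conditions on
$\varphi$ are thus equivalent to
\begin{equation}
{\cal R}=0,\qquad {\cal R}_{\mu\nu}{\cal R}^{\mu\nu}=4.
\end{equation}
For $\varphi=1/R$ this metric is the accelerated Bertotti-Robinson
geometry of G\"urses and Sar\i o\u{g}lu~\cite{GS}. If $\chi$ is a
conformal map with $\chi^*\eta=\Omega^2\eta$, then
$\Omega(x)\varphi(\chi(x))$ defines an isometric metric, and hence
another biadjoint solution. The conformal group therefore acts on these
solutions, although it is not a symmetry of eq.~(\ref{EOM}) in four
dimensions.

\section{Further solutions from twistor space}
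\label{sec:twistor}

The light rays leaving a worldline form a shear-free congruence. By the
Kerr theorem~\cite{Penrose1}, analytic shear-free congruences correspond
to complex surfaces in projective twistor space. This suggests looking
for a solution of eq.~(\ref{cond}) attached to any such surface. We use
the coordinates
\begin{equation}
u=\frac{t-x_3}{2},\quad v=\frac{t+x_3}{2},\quad
p=\frac{x_1+ix_2}{2},\quad q=\frac{x_1-ix_2}{2},
\end{equation}
in which $ds^2=4(du\,dv-dp\,dq)$ and
$\partial^2=\partial_u\partial_v-\partial_p\partial_q$. Near a generic
point, and after a Poincar\'e transformation if need be, a surface that
defines a non-parallel congruence is the graph of a holomorphic function
$h(Y,\xi)$. It determines a function $Y(x)$ through
\begin{equation}
p+Yv=h(Y,\xi),\qquad \xi=u+Yq.
\label{incidence}
\end{equation}
Denoting partial derivatives of $h$ by subscripts, we define
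\begin{align}
D&=v-h_Y-qh_\xi,& H&=h_{Y\xi}^2-h_{YY}h_{\xi\xi},\notag\\
C&=h_{Y\xi}+qh_{\xi\xi},& B&=h_{YY}+2qh_{Y\xi}+q^2h_{\xi\xi},
\label{defs}
\end{align}
and note that $C^2-Bh_{\xi\xi}=H$. The quantity $H$ vanishes identically
only if the surface is developable. We work locally, where $D$ and $H$
are nonzero.

Differentiating eq.~(\ref{incidence}) gives
\begin{equation}
D\,dY=h_\xi(du+Y\,dq)-(dp+Y\,dv).
\label{dY}
\end{equation}
We may use $(Y,\xi,q,D)$ as coordinates, as $u$, $v$ and $p$ can be
recovered from eqs.~(\ref{incidence}, \ref{defs}). Let subscripts on a
function $\psi$ denote derivatives in this new system, reserving the
symbol $\partial$ for the old one. By acting on each of the four new
coordinates, one checks that
\begin{align}
(\partial_v-Y\partial_p)\psi&=\psi_D,&
(\partial_q-Y\partial_u)\psi&=\psi_q-h_\xi\psi_D,\notag\\
(\partial_u+h_\xi\partial_p)\psi&=\psi_\xi-C\psi_D,&
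D\,\partial_p\psi&=B\psi_D-\psi_Y-q\psi_\xi.
\label{frame}
\end{align}
Since $\partial_uY=h_\xi/D$ and $\partial_pY=-1/D$, the wave operator can
be written as
\begin{equation}
\partial^2\psi=\partial_u\big[(\partial_v-Y\partial_p)\psi\big]
-\partial_p\big[(\partial_q-Y\partial_u)\psi\big]
+\frac1D(\partial_u+h_\xi\partial_p)\psi.
\end{equation}
Inserting eq.~(\ref{frame}), and using $\partial_ph_\xi=-C/D$, we arrive
at
\begin{equation}
D\,\partial^2\psi=(D\psi)_{D\xi}-C(D\psi)_{DD}
+\psi_{qY}+q\psi_{q\xi}-B\psi_{qD}.
\label{boxD}
\end{equation}

We now apply this formula three times. First, every term vanishes for
\begin{equation}
\varphi=\frac{\lambda(Y,\xi)}{D},
\end{equation}
whatever the function $\lambda$. This is the familiar harmonic function
obtained from a simple pole in the Penrose transform~\cite{Penrose2}.
Secondly, for $\psi=\ln\varphi$ only the first two terms survive, giving
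\begin{equation}
W=\partial^2\ln\varphi=\frac{C}{D^2}+\frac{\lambda_\xi}{\lambda D}.
\end{equation}
The last term here is harmonic, by the first step. Thirdly, for
$\psi=C/D^2$ we use $C_q=h_{\xi\xi}$ and
$h_{\xi\xi Y}+qh_{\xi\xi\xi}=C_\xi$ to obtain
\begin{equation}
D\,\partial^2W=-\frac{C_\xi}{D^2}-\frac{2C^2}{D^3}+\frac{C_\xi}{D^2}
+\frac{2Bh_{\xi\xi}}{D^3}=-\frac{2H}{D^3}.
\end{equation}
Thus $\partial^2\partial^2\ln\varphi=-2H/D^4$, independently of
$\lambda$, and eq.~(\ref{cond}) holds exactly when $\lambda^4=H$. We
conclude that {\it every function $h(Y,\xi)$ with $H\neq0$ gives an exact
solution of eq.~(\ref{EOM})}, namely
\begin{equation}
\Phi^{aa'}=-\frac1y\left[\frac{\sqrt H}{D^2}
\big(\delta^{aa'}-e^ae^{a'}\big)
+\left(\frac{h_{Y\xi}+qh_{\xi\xi}}{D^2}+\frac{H_\xi}{4HD}\right)
e^ae^{a'}\right].
\label{kerrsol}
\end{equation}
It is the image under eq.~(\ref{copy}) of the self-dual gauge field with
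$\varphi=H^{1/4}/D$.

The freedom in $h$ is not a redundancy. The surfaces of constant $Y$ and
$\xi$ are null planes, on which $1/\varphi=D/\lambda$ is an affine
function. The Hessian of $1/\varphi$ therefore vanishes on the span of
$\partial_v-Y\partial_p$ and $\partial_q-Y\partial_u$. This gives three
quadratic equations for $Y$, whose nine coefficients are the components
of $S_{\mu\nu}$, up to nonzero factors. They cannot all be trivial,
because $S_{\mu\nu}S^{\mu\nu}=\varphi^4$. A given $\varphi$ thus allows
at most two values of $Y$ at each point, and $Y(x)$ determines $h$
through eq.~(\ref{incidence}).

The simplest example is $h=Y\xi$. Here $H=C=1$ and
$D^2=(v-u)^2+4pq=r^2$, and we recover the static monopole. More
generally, an analytic curve $z(\tau)$ with components
$(z^u,z^v,z^p,z^q)$ defines the ruled surface
\begin{equation}
\xi=z^u+Yz^q,\qquad h=z^p+Yz^v,
\end{equation}
for which eq.~(\ref{incidence}) implies that $x-z(\tau)$ is null. Putting
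$\beta=\dot z^u+Y\dot z^q$, we have
$h_\xi=(\dot z^p+Y\dot z^v)/\beta$ and $h_Y=z^v-z^qh_\xi$, from which
$\dot z\cdot(x-z)=2\beta D$. The quantity $B$ vanishes at $q=z^q$, since
$h$ is linear in $Y$ at fixed $\tau$. We may therefore compute $H$ as the
value of $C^2$ at $q=z^q$, where $C$ is the $Y$ derivative of $h_\xi$ at
fixed $\tau$. This derivative is $\dot z^2/(4\beta^2)$, so that
\begin{equation}
\varphi^2=\frac{\sqrt H}{D^2}=\frac{\dot z^2}{[\dot z\cdot(x-z)]^2}.
\end{equation}
Ruled surfaces thus reproduce eq.~(\ref{main}) with constant $e$, and
extend it to spacelike and complex worldlines.

For a general surface, eq.~(\ref{kerrsol}) is complex in Minkowski space,
as are the self-dual gauge fields from which it comes. In signature
$(2,2)$ the coordinates $u$, $v$, $p$ and $q$ are independent real
variables. The above derivation then applies unchanged to any smooth real
$h$ with $H>0$, and gives real solutions with both colour groups equal to
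SU(2).

\section{Conclusion}
\label{sec:conclude}

We have shown that the SU(2) biadjoint monopole of ref.~\cite{White}
belongs to an infinite dimensional family of exact interacting solutions.
It can follow any timelike worldline (eq.~(\ref{main})), emitting a
finite power (eq.~(\ref{Larmor})), and a uniformly accelerated pair is
described by a rational function (eq.~(\ref{pair})). With a constant
colour direction, these fields are images of self-dual gauge fields under
eq.~(\ref{copy}). The same map gives a solution for every non-developable
twistor surface (eq.~(\ref{kerrsol})). The cubic interaction is nonzero
in all of them.

Several questions remain. Our map is defined in a particular gauge, and
we have not derived it from colour-kinematics duality. It also differs
from the Kerr-Schild zeroth copy, whose scalar is a free field. It
applies only to gauge fields obeying eq.~(\ref{condF}), which excludes
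the standard one-instanton solution, and we do not know whether
eq.~(\ref{kerrsol}) exhausts that class. Finally, the argument of
section~\ref{sec:unique} assumes the form of eq.~(\ref{ansatz}). It
leaves open whether a more general ansatz can accelerate
eq.~(\ref{static}) for larger groups, or the direction-dependent
solutions of ref.~\cite{White}.

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{BCJ1}
Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, ``New relations for
gauge-theory amplitudes,'' {\em Phys. Rev.} {\bf D78} (2008) 085011,
arXiv:0805.3993.

\bibitem{BCJ2}
Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, ``Perturbative quantum
gravity as a double copy of gauge theory,'' {\em Phys. Rev. Lett.}
{\bf 105} (2010) 061602, arXiv:1004.0476.

\bibitem{CHY}
F.~Cachazo, S.~He and E.~Y.~Yuan, ``Scattering of massless particles:
scalars, gluons and gravitons,'' arXiv:1309.0885.

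\bibitem{MOW}
R.~Monteiro, D.~O'Connell and C.~D.~White, ``Black holes and the double
copy,'' {\em JHEP} {\bf 12} (2014) 056, arXiv:1410.0239.

\bibitem{Luna}
A.~Luna, R.~Monteiro, I.~Nicholson, D.~O'Connell and C.~D.~White, ``The
double copy: Bremsstrahlung and accelerating black holes,''
arXiv:1603.05737.

\bibitem{White}
C.~D.~White, ``Exact solutions for the biadjoint scalar field,''
{\em Phys. Lett.} {\bf B763} (2016) 365, arXiv:1606.04724.

\bibitem{WuYang}
T.~T.~Wu and C.~N.~Yang, ``Some solutions of the classical isotopic gauge
field equations,'' in {\em Properties of Matter Under Unusual
Conditions} (Interscience, 1969).

\bibitem{DeSmet}
P.-J.~De~Smet and C.~D.~White, ``Extended solutions for the biadjoint
scalar field,'' {\em Phys. Lett.} {\bf B775} (2017) 163,
arXiv:1708.01103.

\bibitem{wires}
N.~Bahjat-Abbas, R.~Stark-Much\~ao and C.~D.~White, ``Biadjoint wires,''
{\em Phys. Lett.} {\bf B788} (2019) 274, arXiv:1810.08118.

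\bibitem{AWW}
K.~Armstrong-Williams, C.~D.~White and S.~Wikeley, ``Non-perturbative
aspects of the self-dual double copy,'' {\em JHEP} {\bf 08} (2022) 160,
arXiv:2205.02136.

\bibitem{waves}
K.~Armstrong-Williams and C.~D.~White, ``Time-dependent solutions of
biadjoint scalar field theories,'' arXiv:2502.01294.

\bibitem{Qballs}
K.~Armstrong-Williams and C.~D.~White, ``Non-topological solitons in
biadjoint scalar field theory,'' arXiv:2606.27054.

\bibitem{shock}
N.~Bahjat-Abbas, R.~Stark-Much\~ao and C.~D.~White, ``Monopoles,
shockwaves and the classical double copy,'' {\em JHEP} {\bf 04} (2020)
102, arXiv:2001.09918.

\bibitem{flatland}
C.~Cheung, J.~Mangan, J.~Parra-Martinez and N.~Shah, ``Non-perturbative
double copy in flatland,'' {\em Phys. Rev. Lett.} {\bf 129} (2022)
221602, arXiv:2204.07130.

\bibitem{AW1}
K.~Armstrong-Williams, ``Towards a non-perturbative classical double
copy,'' arXiv:2608.14512.

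\bibitem{AW2}
K.~Armstrong-Williams, ``Spinors, doppelg\"angers and the
non-perturbative classical double copy,'' arXiv:2610.23384.

\bibitem{NU}
E.~T.~Newman and T.~W.~J.~Unti, ``A class of null flat-space coordinate
systems,'' {\em J. Math. Phys.} {\bf 4} (1963) 1467.

\bibitem{Kaptsov}
O.~Kaptsov, ``First-order differential constraints for the nonlinear wave
equation: wave fronts, admissible nonlinearities and exact solutions,''
arXiv:2610.30629.

\bibitem{CF}
E.~Corrigan and D.~B.~Fairlie, ``Scalar field theory and exact solutions
to a classical SU(2) gauge theory,'' {\em Phys. Lett.} {\bf B67} (1977)
69.

\bibitem{JNR}
R.~Jackiw, C.~Nohl and C.~Rebbi, ``Conformal properties of pseudoparticle
configurations,'' {\em Phys. Rev.} {\bf D15} (1977) 1642.

\bibitem{Actor}
A.~Actor, ``Classical solutions of SU(2) Yang-Mills theories,''
{\em Rev. Mod. Phys.} {\bf 51} (1979) 461.

\bibitem{GS}
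M.~G\"urses and \"O.~Sar\i o\u{g}lu, ``Accelerated
Levi-Civita-Bertotti-Robinson metric in $D$ dimensions,''
arXiv:gr-qc/0502035.

\bibitem{Penrose1}
R.~Penrose, ``Twistor algebra,'' {\em J. Math. Phys.} {\bf 8} (1967) 345.

\bibitem{Penrose2}
R.~Penrose, ``Solutions of the zero-rest-mass equations,''
{\em J. Math. Phys.} {\bf 10} (1969) 38.

\end{thebibliography}
\end{document}
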